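\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}\newcommand{\I}{\mathbb I}
\newcommand{\OO}{\mathcal O}\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}\newcommand{\PP}{\mathbb P^1}
\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}
\newcommand{\rr}{\mathfrak r}\newcommand{\h}{\mathfrak h}
\newcommand{\MM}{\mathfrak M}\newcommand{\cf}{\mathbf 1}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
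\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Div}{Div}\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title[Leading terms of Hilbert modular Stickelberger elements]{The refined exceptional zero formula for Stickelberger elements of Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the leading terms of Stickelberger elements of Hilbert newforms of parallel weight $2$ in terms of Tate periods. The formula holds integrally at every odd prime with non-solvable residual image, for any abelian extension and any set of Steinberg primes, tame or wild. At these primes it proves the refined exceptional zero conjecture of Mazur and Tate for modular elliptic curves over arbitrary totally real fields.
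\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $A$ be an elliptic curve over $\Q$ with split multiplicative reduction at $p$. Write $q=p^{\ord_p(q)}\tilde q$ for its Tate period and $[\cdot]_A$ for its ``$+$'' modular symbol. The refined conjecture at the beginning of Mazur and Tate's article \cite{MT} predicts that, once denominators are cleared,
$$\prod_{a=1}^{p-1}a^{\ord_p(q)\,[a/p]_A}\equiv \tilde q^{\,[0]_A}\bmod p .$$
Thus modular symbols should detect the Teichm\"uller component of $q$, which is invisible to the $p$-adic $\mathcal L$-invariant.

Now let $A$ be a modular elliptic curve over a totally real field $F$ with ring of integers $\OO$. Let $L/F$ be a finite abelian extension with Galois group $\G$ and ramification bounded by an ideal $\m$. Bergunde and Gehrmann \cite{BG1} use an integral modular symbol of $A$ to construct a Stickelberger element $\Theta_\m(L/F)\in\Z[\G]$, which interpolates the values $L(A/F,\chi,1)$. The integer $\Theta_\OO(F/F)$ is $L(A/F,1)$ divided by a period.

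Let $S$ be a set of $r\geq1$ prime divisors of $\m$ at which $A$ has split multiplicative reduction, with Tate periods $q_\q\in F_\q^*$, and let $\m'$ be the prime-to-$S$ part of $\m$. We write $I$ for the augmentation ideal. By the main result of \cite{BG1}, a certain multiple of $\Theta_\m(L/F)$ lies in $I^r$. The remaining question is to find its class in $I^r/I^{r+1}$. Over $F$, the prediction of \cite[Conjecture 6]{MT} takes the following form when the denominators $\ord_\q(q_\q)$ are cleared as above. Some restriction on $\ell$ is necessary even for $F=\Q$ (cf.~\cite{BL}).

\begin{conjecture}[after Mazur--Tate]
Let $\ell$ be an odd prime such that $A[\ell]$ is irreducible. Then in $\Z_\ell[\G]$ we have $\Theta_\m(L/F)\in I^r$ and
$$\prod_{\q\in S}\ord_\q(q_\q)\cdot\Theta_\m(L/F)\equiv\prod_{\q\in S}\bigl(\rec(q_\q)-1\bigr)\cdot\Theta_{\m'}(F/F)\mod I^{r+1}.$$
\end{conjecture}

For elliptic curves our result reads as follows.

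\begin{theorem}
The conjecture holds whenever the image of $\Gal(\overline F/F)$ in $\operatorname{Aut}(A[\ell])$ is not solvable.
\end{theorem}

There is no condition on the conductor of $A$, on its reduction above $\ell$, or on the ramification of $\ell$ in $F$ or $L$. This matters because $I^r/I^{r+1}$ is finite, so that the relevant primes $\ell$ are dictated by $L$. Theorem \ref{main} is more general: it treats Hilbert newforms with arbitrary coefficient fields, and it is equivariant for any subfield of $L$ in which $S$ splits completely.

For $F=\Q$ the wild case goes back to Greenberg and Stevens \cite{GS}. The first tame result is due to de Shalit \cite{dS}, for prime conductor and $\ell>3$ prime to the modular degree. Bullach and Honnor \cite{BH} treat elliptic curves over $\Q$ of any conductor, for $\ell>3$ with large $\ell$-adic image and under local conditions at $\ell$. They also obtain the contribution of the rank, and they can divide by the numbers $\ord_\q(q_\q)$. Their proof rests on Kato's Euler system and is therefore tied to $\Q$. Over totally real fields the exceptional zero formula for $p$-adic $L$-functions is known by work of Mok \cite{Mo}, Spie\ss~\cite{Sp} and Barrera, Dimitrov and Jorza \cite{BDJ}; see also \cite{GR}. These are identities in characteristic zero, and they carry no information about tame inertia. In \cite{BG2} leading terms of anticyclotomic Stickelberger elements are computed in terms of automorphic periods. For CM extensions, $p$-adic uniformization of Shimura curves relates those periods to Tate periods. As far as we know, the tame case of the conjecture above was open for $F\neq\Q$.

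We do not settle the conjectures of Mazur and Tate in full. The prime $2$ and solvable images are excluded, and we do not divide by $\ord_\q(q_\q)$ when it is divisible by $\ell$. For curves of positive rank we gain only one further order of vanishing (Corollary \ref{cor}). As in \cite{BG1}, periods are normalized by integral cohomology and not by N\'eron differentials.

The article is organized as follows. In Chapter 1 we construct a Hecke module $M$ with an action of a quotient $D$ of $\prod_{\q\in S}F_\q^*$. Both Stickelberger elements in the conjecture are computed by a single class $y\in H_r(D,M/\ell^a)$ (Propositions \ref{Xi} and \ref{y}). The vanishing theorem of Caraiani and Tamiozzo \cite{CT} implies that $H_{r+1}(D,M/\ell^a)=0$.

In Chapter 2 we use local Tate duality to lift each Tate period to a class $\xi_\q$ in the first homology of $D$ with coefficients in the Hecke algebra. The Pontryagin product $\xi_\q\cdot y$ vanishes because of its degree, and this relation is the desired formula (Proposition \ref{periods}). The argument needs no Euler system, Ihara lemma or multiplicity one theorem modulo $\ell$.

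The idea of deforming the Galois representation along diamond operators is that of \cite{GS} and \cite{dS}. The cocycles $z_\lambda$ and their relation to Stickelberger elements come from \cite{Sp}, \cite{DS} and \cite{BG1}, and principal series over big coefficient rings are used in \cite{GR}.

\bigskip
\textbf{Notions and notations.}
We mostly keep the notation of \cite{BG1}. The degree of $F$ is $d$, and $\A$ and $\I$ are its adeles and ideles. For a prime $\q$ we have the unit groups $U_\q=U_\q^{(0)}\supset U_\q^{(1)}\supset\cdots$, and at a real place $U_v$ is the group of positive numbers. We let $U(\m)\subseteq U=\prod_vU_v$ be the congruence subgroup of level $\m$. A superscript $S$ removes the components at $S$ and a subscript retains only those. Reciprocity maps send uniformizers to arithmetic Frobenius elements. We put $G=\PGL_2$ and $\iota(x)=\mat x001$. By $C(X,N)$ and $C_c(X,N)$ we mean locally constant functions, with compact support in the second case.

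We fix the following data.
\begin{itemize}
\item A cuspidal automorphic representation $\pi$ of $G(\A)$ of parallel weight $2$ and conductor $\n$, and a character $\epsilon\colon F_\infty^*\to\{\pm1\}$.
\item An odd prime $\ell$ and the completion $R$, at a prime above $\ell$, of the ring of integers of the coefficient field of $\pi$. Its residue field is $k$, and $R_a=R/\ell^a$.
\item A non-empty set $S=\{\q_1,\dots,\q_r\}$ of primes at which $\pi$ is the Steinberg representation, and an ideal $\m$ divisible by all of them.
\end{itemize}
Let $\rho_\pi\colon\Gal(\overline F/F)\to\GL_2(R)$ be the associated representation. Its determinant is the cyclotomic character $\cyc$, and its traces at arithmetic Frobenius elements are the Hecke eigenvalues. \emph{We assume throughout that its reduction $\overline\rho_\pi$ has non-solvable image.} In particular, $\overline\rho_\pi$ is absolutely irreducible.

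\section{Modular symbols}

\subsection{Universal principal series}\label{local}
This section is purely local. We fix a prime $\q$, a uniformizer $\varpi$ and an integer $n\geq0$, and we put $n'=\max(n,1)$. Let
$$K(n)=\left\{\mat abcd\in G(\OO_\q)\ \middle|\ c\in\q^{n'},\ a/d\in U_\q^{(n)}\right\},\qquad V_n=R[G(F_\q)/K(n)].$$
For non-zero $x\in\OO_\q$ we have the Hecke operator $t_x[g]=\sum_{b\in\OO_\q/x}[g\mat xb01]$ on $V_n$. These operators satisfy $t_{xx'}=t_xt_{x'}$.

Put $D_n=F_\q^*/U_\q^{(n)}$. Let $Y_n$ be the quotient of $(F_\q^2\setminus\{0\})\times D_n$ by the relations $(v,\delta)\sim(sv,s^2\delta)$ for $s\in F_\q^*$. The group $G(F_\q)$ acts on it by $g(v,\delta)=(gv,\det(g)\delta)$, and $D_n$ acts on the second coordinate. Then $Y_n$ is a $D_n$-torsor over $\PP(F_\q)$, with the continuous section
$$\sigma(z)=((z,1),1)\ \text{ for } z\in\OO_\q,\qquad \sigma(z)=((1,z^{-1}),1)\ \text{ otherwise.}$$
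Consequently $P_n=C_c(Y_n,R)$ is a free $R[D_n]$-module, and the functor
$$\Ind N=P_n\otimes_{R[D_n]}N$$
is exact. If $D_n$ acts trivially on $N$, summation over the fibres identifies $\Ind N$ with $C(\PP(F_\q),N)$. The compact open set $\Omega=\sigma(\OO_\q)$ is stable under $K(n)$.

\begin{Lemma}\label{universal}
The map $[g]\mapsto\cf_{g\Omega}$ transforms $t_x$ into the action of $x\in D_n$. It induces an isomorphism $V_n[t_\varpi^{-1}]\cong P_n$.
\end{Lemma}

\begin{proof}
The first assertion holds because $x\Omega$ is the disjoint union of the sets $\mat xb01\Omega$.

Let $Y^j\subset Y_n$ be the set of classes $(v,\delta)$ with $v$ primitive and $\ord_\q(\delta)=j$. It is a single $G(\OO_\q)$-orbit and contains
$$\Omega_j=\iota(\varpi^j)\Omega=\{((z,1),\varpi^j)\mid z\in\q^j\}.$$
Let $j\geq n'$ and suppose that $\gamma\Omega_j$ meets $\Omega_j$ for some $\gamma=\mat abcd\in G(\OO_\q)$. Then $b\in\q^j$ and $a/d\in U_\q^{(n)}$, so $\iota(\varpi^j)^{-1}\gamma\iota(\varpi^j)\in K(n)$. Hence distinct cosets of the form
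\begin{equation}\label{cosets}
\gamma\iota(\varpi^j)K(n),\qquad\gamma\in G(\OO_\q),\ j\geq n',
\end{equation}
give disjoint subsets of $Y_n$. For growing $j$ the sets $\varpi^{i-j}\gamma\Omega_j$ form arbitrarily fine partitions of $Y^i$. This proves surjectivity.

For $g\in G(F_\q)$ and $b\in\OO_\q$ write $g\mat1b01=\gamma\iota(\varpi^i)\mat10c1$ with $\gamma\in G(\OO_\q)$. Here $i$ and $c$ stay bounded as $b$ varies. Since
$$g\mat{\varpi^e}b01=\gamma\iota(\varpi^{i+e})\mat10{c\varpi^e}1,$$
for every $f\in V_n$ and large $e$ the element $t_\varpi^ef$ is supported on cosets of the form \eqref{cosets}. If $f$ maps to zero, it follows that $t_\varpi^ef=0$.
\end{proof}

Let $\St_\q=C(\PP(F_\q),R)/R$ be the Steinberg representation. Extension by zero identifies it with $C_c(F_\q,R)$. The lemma gives $V_0/(t_\varpi-1)=C(\PP(F_\q),R)$. Under this identification the Atkin--Lehner involution $w[g]=[g\mat01\varpi0]$ satisfies $(w+1)[g]\mapsto1$. Therefore
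\begin{equation}\label{steinberg}
V_0/(t_\varpi-1,w+1)\cong\St_\q,\qquad[g]\longmapsto\cf_{g\OO_\q}.
\end{equation}

As in \cite{Sp} and \cite{DS}, we attach to a homomorphism $\lambda\colon D_n\to N$ the $1$-cocycle
$$z_\lambda(x)=\lambda(x)\cf_{x\OO_\q}+\lambda\cdot(\cf_{\OO_\q}-\cf_{x\OO_\q})$$
on $F_\q^*$ with values in $C_c(F_\q,N)$. Away from $0$ it equals $(1-x)(\lambda\cdot\cf_{\OO_\q})$, which explains the cocycle relation. If $N=R_a$, we let $E_\lambda$ be the module $R_a[\eta]/(\eta^2)$ on which $x\in D_n$ acts as $1+\lambda(x)\eta$. We obtain an exact sequence
\begin{equation}\label{extension}
0\to C(\PP(F_\q),R_a)\xrightarrow{\ \eta\ }\Ind E_\lambda\to C(\PP(F_\q),R_a)\to0.
\end{equation}

\begin{Lemma}\label{cocycle}
In $F_\q^*$-cohomology, the connecting map of \eqref{extension} sends the constant function $1$ to the class of $x\mapsto2z_\lambda(x)-\lambda(x)$.
\end{Lemma}

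\begin{proof}
The element $\cf_{\sigma(\PP(F_\q))}\otimes1$ lifts $1$. Its coboundary at $x$ is the function $z\mapsto\lambda(j(x,z))$, where $\iota(x)\sigma(z/x)=j(x,z)\sigma(z)$. For $z\in F_\q\setminus\OO_\q$ we have $\sigma(z)=((z,1),z^2)$. Hence, for $z\in F_\q^*$,
$$\lambda(j(x,z))=\lambda(x)+2\lambda(z/x)\bigl(1-\cf_{x\OO_\q}(z)\bigr)-2\lambda(z)\bigl(1-\cf_{\OO_\q}(z)\bigr).$$
This equals $2z_\lambda(x)(z)-\lambda(x)$, and the identity extends to $0$ and $\infty$ by continuity.
\end{proof}

\subsection{Homology of $\PGL_2(F)$}\label{homology}
We now pass to global homology and introduce the Hecke module $M$.

Since $F$ is totally real, it contains no primitive $\ell$-th root of unity. We may therefore choose a prime $\rr\nmid\ell\n\m$ whose norm is not $1$ modulo $\ell$. The Iwahori subgroup at $\rr$ then has pro-order prime to $\ell$. Let $K^S=K_0(\n\rr)^S$. Let $\mathbb T$ be the polynomial ring over $R$ in the operators $T_\p$ for $\p\nmid\ell N(\n\m\rr)$, and let $\MM\subset\mathbb T$ be the maximal ideal given by the eigenvalues of $\pi$. We put
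$$\mathcal E=\Div_0(\PP(F))\otimes R[G(\A^{S,\infty})/K^S](\epsilon).$$
For a smooth $R[G(F_S)]$-module $V$ we define
$$\HH_i(V)=H_{d-1+i}(G(F),\mathcal E\otimes_RV)_\MM .$$
These functors form a homological $\delta$-functor and commute with filtered colimits.

We use the following theorem of Caraiani and Tamiozzo \cite{CT}. Let $\mathrm{Sh}$ be a Hilbert modular variety for $\GL_2/F$ of any neat level. Localize at a maximal ideal of the spherical Hecke algebra of residue characteristic $\ell>2$ whose Galois representation has non-solvable image. Then $H^i(\mathrm{Sh},\mathbb F_\ell)$ and $H^i_c(\mathrm{Sh},\mathbb F_\ell)$ vanish for $i\neq d$.

\begin{Proposition}\label{concentration}
Let $K_S\subseteq\prod_{\q\in S}G(\OO_\q)$ be an open subgroup and $V=R[G(F_S)/K_S]$. Then $\HH_0(V)$ is free of finite rank over $R$, and $\HH_i(V)=\HH_i(V/\ell^a)=0$ for $i\neq0$.
\end{Proposition}

\begin{proof}
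Let $K=K^SK_S$ and $X=G(F)^+\backslash(\mathbb H^d\times G(\A^\infty)/K)$. By the choice of $\rr$, all isotropy groups have order prime to $\ell$. The Borel--Serre boundary of $\mathbb H^d$ is a union of contractible components indexed by $\PP(F)$, and $[G(F):G(F)^+]$ is a power of $2$. Hence $\HH_i(V)$ is a direct summand of $H_{d+i}(\overline X,\partial X;R)_\MM$. By the universal coefficient theorem it suffices to show that $H^j_c(X,k)_\MM=0$ for $j\neq d$.

Write $X=\mathrm{Sh}/\Gamma$, where $\mathrm{Sh}$ has neat level and the finite group $\Gamma$ is generated by the centre of $\GL_2(\A^\infty)$ and the preimage of $K$. The stabilizers in $\Gamma$ are quotients of the isotropy groups above. Thus there are Hecke equivariant spectral sequences
$$H^s(\Gamma,H^t_{(c)}(\mathrm{Sh},k))_\MM\Longrightarrow H_{(c)}^{s+t}(X,k)_\MM .$$
The central Hecke operators act trivially on the left hand side, so only the eigensystem of $\overline\rho_\pi$ contributes. By \cite{CT} we get $H^j(X,k)_\MM=H^j_c(X,k)_\MM=0$ for $j<d$. The operators $T_\p$ are self-adjoint, and Poincar\'e duality gives the vanishing for $j>d$.
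\end{proof}

Every smooth module is a quotient of a direct sum of modules as in the proposition. By dimension shifting, $\HH_i$ vanishes identically for $i<0$. Therefore $\HH_0$ is right exact, and $\HH_0(V\otimes_RN)=\HH_0(V)\otimes_RN$ for every $R$-module $N$.

From now on we apply Section \ref{local} at $\q_i$ with $n=\ord_{\q_i}(\m)$, and we index the resulting objects by $i$. So $D_i=F_{\q_i}^*/U_{\q_i}^{(n)}$. We put $D=\prod_iD_i$, $V_S=\bigotimes_iV_i$ and $P=\bigotimes_iP_i$. We also write $\Ind N=P\otimes_{R[D]}N$ and $\St_S=\bigotimes_{\q\in S}\St_\q$.

\begin{Def}
Let $t$ be the product of the operators $t_\varpi$ at the primes of $S$. We define $M$ to be the largest direct summand of $\HH_0(V_S)$ on which $t$ is invertible, and we put $M_a=M/\ell^a$.
\end{Def}

The operators $t_x$ define an action of $D$ on the free $R$-module $M$.

\begin{Proposition}\label{tor}
On $R_a[D]$-modules there is an isomorphism of $\delta$-functors $\HH_i(\Ind N)\cong\Tor_i^{R_a[D]}(M_a,N)$. In particular,
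$$\HH_i(C(\PP(F_S),R_a))\cong H_i(D,M_a).$$
This group vanishes for $i>r$.
\end{Proposition}

\begin{proof}
By Lemma \ref{universal} and Proposition \ref{concentration}, the group $\HH_i(\Ind R_a[D])=\HH_i(V_S/\ell^a)[t^{-1}]$ is $M_a$ for $i=0$ and zero otherwise. Thus $N\mapsto\HH_0(\Ind N)$ is the functor $M_a\otimes_{R_a[D]}-$, and the $\HH_i(\Ind N)$ are its left derived functors.

Let $D\to\Z^r$ be the map given by the valuations. The same argument with $n=0$ shows that $\HH_i(\Ind R_a[\Z^r])=0$ for $i\neq0$. The Koszul complex is a resolution of $R_a$ of length $r$ by free $R_a[\Z^r]$-modules. The last claim follows.
\end{proof}

\subsection{Toric cycles and Stickelberger elements}\label{toric}
We show that the leading term of a Stickelberger element is computed by a class in $H_r(D,M_a)$.

Fix an integral newform of $\pi$ in the sense of \cite[\S2.3]{BG1}. Evaluation of its modular symbol of sign $\epsilon$ is a linear form
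$$\kappa\colon H_{d-1}\bigl(G(F),\Div_0(\PP(F))\otimes R[G(\A^\infty)/K_0(\n)](\epsilon)\bigr)\longrightarrow R.$$
It is an eigenvector for $\mathbb T$. At each $\q\in S$ its eigenvalues under $t_\varpi$ and $w$ are $1$ and $-1$. We pull it back to level $\n\rr$. By \eqref{steinberg} and the right exactness of $\HH_0$, it factors through a linear form
$$\kappa\colon\HH_0(\St_S)\longrightarrow R.$$
Composition with $V_S\to\St_S$ gives a $D$-invariant linear form on $M$, again denoted by $\kappa$.

Let $L/F$ be a finite abelian extension with Galois group $\G$ such that $\rec\colon\I\to\G$ is trivial on $U(\m)$. We recall the definition of $\Theta_\m(L/F)\in R[\G]$ from \cite[\S1.6]{BG1}. One starts with the fundamental class $\vartheta\in H_{d-1}(F^*,C_c(\I/U,\Z))$, which is invariant under $\I$, and forms
$$\rec\cap\,\vartheta\in H_{d-1}(F^*,C_c(\I/U(\m),R[\G])).$$
This class is pushed forward along
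\begin{equation}\label{push}
\cf_{xU(\m)}\longmapsto\epsilon(x_\infty)\,([0]-[\infty])\otimes[\iota(x^\infty)g_\m]
\end{equation}
and evaluated by $\kappa$. Here $g_\m$ has the component $\mat{\varpi^e}101$ at a prime dividing $\m$ exactly $e\geq1$ times, and it is trivial elsewhere. The map \eqref{push} factors through level $\n\rr$. Under \eqref{steinberg}, its component at $\q\in S$ becomes
\begin{equation}\label{testvectors}
\cf_{xU_\q^{(e)}}\mapsto\cf_{xU_\q^{(e)}}\ \text{ for the modulus }\m,\qquad\cf_{xU_\q}\mapsto\cf_{x\OO_\q}\ \text{ for the modulus }\m',
\end{equation}
where $\m'$ is the prime-to-$S$ part of $\m$.

Let $c_\q$ be the cocycle $x\mapsto\cf_{\OO_\q}-\cf_{x\OO_\q}$ on $F_\q^*$ with values in $C_c(F_\q^*/U_\q,\Z)$. The next lemma is essentially contained in \cite{Sp} and \cite{DS}.

\begin{Lemma}\label{fundamental}
There is a class $\vartheta^S\in H_{d-1+r}(F^*,C_c(\I^S/U^S,\Z))$ such that $\vartheta=(c_{\q_1}\cup\dots\cup c_{\q_r})\cap\vartheta^S$.
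\end{Lemma}

\begin{proof}
For $S'\subseteq S$, the stabilizers of $F^*$ on $\I^{S'}/U^{S'}$ are free abelian of rank $d-1+|S'|$. Hence the homology of $C_c(\I^{S'}/U^{S'},\Z)$ vanishes above this degree. Up to sign, $c_\q$ is the class of the extension
$$0\to C_c(F_\q^*/U_\q,\Z)\xrightarrow{1-\varpi}C_c(F_\q^*/U_\q,\Z)\to\Z\to0.$$
So for $\q\notin S'$, cap product with $c_\q$ identifies the top homology for $S'\cup\{\q\}$ with the $\varpi$-invariants of the top homology for $S'$. The identification is $\I$-equivariant. Since $\vartheta$ is $\I$-invariant, the claim follows by induction.
\end{proof}

Let $W$ be a smooth $R[G(F_S)]$-module with a commuting action of $\G$. We write $W(\rec)$ for $W$ with $x\in F_S^*$ acting as $\rec(x)\iota(x)$. Because $\rec$ is trivial on $F^*$, the pairing
$$W(\rec)\times C_c(\I^S/U^S,\Z)\to C_c(\I^S/U(\m)^S,W),\qquad(v,f)\mapsto\bigl(x\mapsto f(x)\rec(x)v\bigr),$$
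is $F^*$-equivariant. Restriction to $F^*$, cap product with $\vartheta^S$ and the prime-to-$S$ part of \eqref{push} now yield maps
$$Z\colon H^{r-i}(F_S^*,W(\rec))\longrightarrow\HH_i(W).$$
They are natural in $W$, and they commute with connecting homomorphisms up to signs depending only on the degrees. For every $R[\G]$-module $N$ we obtain a natural map
$$\Phi=\kappa\circ Z\colon H^r(F_S^*,(\St_S\otimes N)(\rec))\longrightarrow N.$$

Let $L'\subseteq L$ be a subextension in which all primes of $S$ split completely, and put $\G'=\Gal(L'/F)$. Let $I'$ be the kernel of $R[\G]\to R[\G']$. For $\q\in S$ let $I_\q\subseteq I'$ be the ideal generated by the elements $\rec(x)-1$ with $x\in F_\q^*$, and put $J=\prod_{\q\in S}I_\q$. We have a well-defined $R[\G]$-linear map
\begin{align*}
\mathrm{drec}\colon D_1\otimes\dots\otimes D_r\otimes R[\G']&\longrightarrow J/I'J,\\
x_1\otimes\dots\otimes x_r\otimes b&\longmapsto b\prod_i(\rec(x_i)-1).
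\end{align*}

\begin{Def}
Let $z_i$ be the cocycle attached to the identity map of $D_i$. The toric period is the element
$$\Xi=\Phi(z_1\times\dots\times z_r)\in D_1\otimes\dots\otimes D_r\otimes R[\G'].$$
\end{Def}

\begin{Proposition}\label{Xi}
\begin{enumerate}
\item[(i)] We have $\Theta_\m(L/F)\in J$, and its class in $J/I'J$ is $\mathrm{drec}(\Xi)$.
\item[(ii)] We have $\Theta_{\m'}(L'/F)=(\ord_{\q_1}\otimes\dots\otimes\ord_{\q_r})(\Xi)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) By Lemma \ref{fundamental} and \eqref{testvectors}, the element $\Theta_\m(L/F)$ is the value of $\Phi$ on the product of the cocycles $x\mapsto\rec\cdot(\cf_{\OO_\q}-\cf_{x\OO_\q})$. These take values in $C_c(F_\q,R[\G])(\rec)$. After subtracting the coboundary $x\mapsto\cf_{\OO_\q}-\rec(x)\cf_{x\OO_\q}$, the cocycle at $\q$ becomes
$$x\longmapsto(\rec(x)-1)\cf_{x\OO_\q}+(\rec-1)\cdot(\cf_{\OO_\q}-\cf_{x\OO_\q}).$$
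This cocycle takes values in $C_c(F_\q,I_\q)$, and modulo $I'I_\q$ it is $z_\lambda$ for $\lambda=\rec-1$. Both claims follow from the naturality of $\Phi$.

(ii) Here the local reciprocity maps at $S$ are trivial. By \eqref{testvectors}, the relevant cocycle at $\q$ vanishes on $U_\q$ and sends $\varpi$ to $\cf_{\OO_\q}$. The cocycle $z_{\ord_\q}$ vanishes on $U_\q$ and sends $\varpi$ to $\cf_{\varpi\OO_\q}$. Their difference is the coboundary $x\mapsto(1-x)\cf_{\OO_\q}$.
\end{proof}

\begin{Proposition}\label{y}
For every $a\geq1$ there is a class $y\in H_r(D,M_a)\otimes_RR[\G']$ such that
$$(\lambda_1\otimes\dots\otimes\lambda_r)(\Xi)=\langle\lambda_1\cup\dots\cup\lambda_r,\kappa_*y\rangle\in R_a[\G']$$
for all homomorphisms $\lambda_i\colon D_i\to R_a$.
\end{Proposition}

\begin{proof}
Let $W=C(\PP(F_S),R_a[\G'])$ and let $y_0=Z(1)\in\HH_r(W)$ be the image of the constant function $1$. By Proposition \ref{tor} we may view $y_0$ as an element of $H_r(D,M_a)\otimes R[\G']$.

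Let $\partial_i$ denote the connecting maps of the self-extension $\Ind E_{\lambda_i}\otimes R[\G']$ of $W$. Then
$$Z(\partial_1\cdots\partial_r1)=\pm\,\partial_1\cdots\partial_ry_0.$$
By Lemma \ref{cocycle}, the image of $\partial_1\cdots\partial_r1$ in the cohomology of $\St_S\otimes R_a[\G']$ is $2^rz_{\lambda_1}\times\dots\times z_{\lambda_r}$. Hence $\kappa$ maps the left hand side to $2^r(\lambda_1\otimes\dots\otimes\lambda_r)(\Xi)$. By Proposition \ref{tor}, the map $\partial_i$ acts on $H_*(D,M_a)$ as cap product with $\pm\lambda_i$. Hence $\kappa$ maps the right hand side to $\pm\langle\lambda_1\cup\dots\cup\lambda_r,\kappa_*y_0\rangle$. None of the signs depends on the $\lambda_i$, so we can take $y=\pm2^{-r}y_0$.
\end{proof}

\section{Automorphic forms}

\subsection{Galois representations and Tate periods}
We define the Tate periods of $\pi$ and lift them to homology classes over the Hecke algebra.

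We use local--global compatibility for a cuspidal representation $\pi'$ of $G(\A)$ of parallel weight $2$ in the following form. At every prime $\q$, the Weil--Deligne representation of $\rho_{\pi'}$ corresponds to $\pi'_\q$ up to semisimplification. If $\q\mid\ell$, then $\rho_{\pi'}$ is potentially semistable at $\q$ with Hodge--Tate weights $0$ and $1$ at every embedding. See \cite{Ca1} and \cite{Ta} for $\q\nmid\ell$, and \cite{Sk} for $\q\mid\ell$. We write $\Gamma_\q$ for the absolute Galois group of $F_\q$.

For $\q\in S$ it follows that the lattice $\rho_\pi|_{\Gamma_\q}$ is an extension of $R$ by $R(1)$.

\begin{Def}
The Tate period $q_\q$ of $\pi$ is the class of this extension in $H^1(\Gamma_\q,R(1))=\widehat{F_\q^*}\otimes_{\Z_\ell}R$, where the hat denotes $\ell$-adic completion.
\end{Def}

It is well defined up to $R^*$, because the stable lattice is unique up to homothety. We write $q_i$ for the image of $q_{\q_i}$ in $D_i\otimes R$.

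Let $\h\subseteq\End_R(M)$ be the commutative $R$-algebra generated by $\mathbb T$ and $D$, and let $\alpha\colon D\to\h^*$ be the tautological character. By local class field theory, $\alpha$ defines a continuous character of $\Gamma_\q$ for each $\q\in S$.

As $\overline\rho_\pi$ is irreducible, only cusp forms contribute to the rational cohomology localized at $\MM$ (cf.~\cite{Ha}). So the dual of $M\otimes\overline\Q_\ell$ is a direct sum of Hecke stable subspaces of cuspidal representations $\pi'$ of parallel weight $2$. The image of $\mathbb T$ in $\h$ is therefore reduced, and it is local. By Carayol's descent theorem \cite{Ca2}, there is a continuous representation
$$\rho\colon\Gal(\overline F/F)\longrightarrow\GL_2(\h)$$
which is defined over this image and specializes to $\rho_{\pi'}$ for each $\pi'$ that occurs.

\begin{Lemma}\label{triangular}
For $\q\in S$ and $\sigma,\tau\in\Gamma_\q$ the following identity of matrices over $\h$ holds:
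$$\bigl(\rho(\sigma)-\cyc\alpha^{-1}(\sigma)\bigr)\bigl(\rho(\tau)-\alpha(\tau)\bigr)=0.$$
\end{Lemma}

\begin{proof}
Since $M$ is torsion free, we may check this over $\overline\Q_\ell$, for one $\pi'$ at a time and for $\sigma,\tau$ in the Weil group. Let $B$ be the part of $(\pi'_\q)^{K(n)}$ on which the eigenvalues of $t_\varpi$ are $\ell$-adic units. We may assume that $B\neq0$. The space $B$ embeds into the Jacquet module of $\pi'_\q$, with $t_x$ acting as $|x|^{-1}\iota(x)$ (see \cite[\S4]{Cas}). There are two possibilities.
\begin{itemize}
\item The representation $\pi'_\q$ is the twist of the Steinberg representation by a quadratic character $\psi$. Then $B$ is a line and $\alpha$ acts on it by $\psi$.
\item The representation $\pi'_\q$ is the principal series attached to $(\mu,\mu^{-1})$. Then the Jacquet module has dimension $2$, and the operators $t_x$ have the eigencharacters $\alpha^\pm=|\cdot|^{-1/2}\mu^{\pm1}$ on it.
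\end{itemize}

Suppose first that $\q\mid\ell$. Since $\alpha^+(\varpi)\alpha^-(\varpi)=N(\q)$, the space $B$ is a line in both cases. In the filtered module of the dual of $\rho_{\pi'}$, the part of slope zero is a line stable under Frobenius, monodromy and descent data. The Hodge filtration has non-negative jumps, so this line is weakly admissible. Hence $\rho_{\pi'}|_{\Gamma_\q}$ is an extension of $\alpha$ by $\cyc\alpha^{-1}$, which implies the identity.

Now let $\q\nmid\ell$. In the first case $\rho_{\pi'}|_{\Gamma_\q}$ is an extension of $\psi$ by $\cyc\psi$, because $H^1(\Gamma_\q,\overline\Q_\ell(-1))=0$. In the second case we have $\alpha^+\alpha^-=\cyc$, and the monodromy vanishes because $\alpha^+/\alpha^-\neq|\cdot|^{\pm1}$. If $\alpha^+\neq\alpha^-$, then $B$ is semisimple and $\rho_{\pi'}$ restricts to $\alpha^+\oplus\alpha^-$. In these cases the identity is clear.

It remains to treat $\alpha^+=\alpha^-=\alpha_0$. Then inertia acts by $\alpha_0$ on both $\rho_{\pi'}$ and $B$. Writing $v$ for the valuation on the Weil group, we have
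$$\rho=\alpha_0\cdot(1+vX),\qquad\alpha=\alpha_0\cdot(1+vY),\qquad\cyc\alpha^{-1}=\alpha_0\cdot(1-vY),$$
with commuting operators $X$ and $Y$ of square zero. The product in question is a multiple of $(X+Y)(X-Y)=0$.
\end{proof}

For the rest of this section we assume that $\kappa$ does not vanish on $M$. Then there is a homomorphism of $R$-algebras $\varphi\colon\h\to R$ with $\kappa(hm)=\varphi(h)\kappa(m)$. It satisfies $\varphi\circ\alpha=1$ and $\varphi\circ\rho\cong\rho_\pi$. We put $\h_a=\h/\ell^a$.

\begin{Lemma}\label{lift}
For each $i$ there is a class $\xi_i\in H_1(D_i,\h_a(\alpha))$ whose image under $\varphi$ in $H_1(D_i,R_a)=D_i\otimes R_a$ is $q_i$.
\end{Lemma}

\begin{proof}
Let $\q=\q_i$. After conjugating $\rho$ by an element of $\GL_2(R)$, we may assume that $\varphi\circ\rho|_{\Gamma_\q}=\mat{\cyc}{c_0}01$, where $c_0$ represents $q_\q$. Put $C(\sigma)=\alpha^{-1}(\sigma)\rho(\sigma)-1$. By Lemma \ref{triangular},
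$$C(\sigma\tau)=C(\sigma)+\alpha^{-1}(\sigma)\rho(\sigma)C(\tau)=C(\sigma)+\cyc\alpha^{-2}(\sigma)C(\tau).$$
Thus the upper right entry of $C$ is a cocycle with values in $\h(\alpha^{-2})(1)$, and it lifts $c_0$. This does not require $\rho|_{\Gamma_\q}$ to be triangular over $\h$.

For a $D_i$-module $N$ of finite $\ell$-power order, local Tate duality and inflation give a map
$$H^1(\Gamma_\q,N(1))\cong H^1(\Gamma_\q,N^\vee)^\vee\longrightarrow H^1(D_i,N^\vee)^\vee=H_1(D_i,N),$$
where $\vee$ is the Pontryagin dual. It is natural in $N$. If the action on $N$ is trivial, it is the projection $F_\q^*\otimes N\to D_i\otimes N$ up to sign (see \cite[Chapter XIV, \S1]{Se}). Taking $N=\h_a(\alpha^{-2})$, we obtain a class in $H_1(D_i,\h_a(\alpha^{-2}))$ which lifts $\pm q_i$. Its pushforward along $x\mapsto x^{-2}$ lies in $H_1(D_i,\h_a(\alpha))$ and lifts $\mp2q_i$. Since $\ell$ is odd, the claim follows.
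\end{proof}

\subsection{A relation between periods}
The following proposition is the central step. It applies to every class in $H_r(D,M_a)$, whether or not it comes from a torus.

\begin{Proposition}\label{periods}
For all $y\in H_r(D,M_a)$ and all homomorphisms $\lambda_i\colon D_i\to R_a$ we have
$$\prod_{i=1}^r\ord_{\q_i}(q_i)\cdot\langle\lambda_1\cup\dots\cup\lambda_r,\kappa_*y\rangle=\prod_{i=1}^r\lambda_i(q_i)\cdot\langle\ord_{\q_1}\cup\dots\cup\ord_{\q_r},\kappa_*y\rangle.$$
\end{Proposition}

\begin{proof}
We may assume that $\kappa$ does not vanish on $M$. The action $\h_a(\alpha)\otimes M_a\to M_a$ is equivariant with respect to the multiplication $D\times D\to D$. It therefore defines a Pontryagin product
$$H_1(D,\h_a(\alpha))\otimes H_r(D,M_a)\longrightarrow H_{r+1}(D,M_a).$$
The target is zero by Proposition \ref{tor}. Applying $\kappa$ and using Lemma \ref{lift}, we get
$$q_i\cdot\kappa_*y=\kappa_*(\xi_i\cdot y)=0\quad\text{in }H_{r+1}(D,R_a).$$

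Multiplication pulls a class $\mu\in H^1(D,R_a)$ back to $\mu\times1+1\times\mu$. For $\mu_0,\dots,\mu_r\in\Hom(D,R_a)$, pairing the last equation with $\mu_0\cup\dots\cup\mu_r$ thus gives
$$\sum_{j=0}^r(-1)^j\mu_j(q_i)\,\langle\mu_0\cup\dots\cup\widehat{\mu_j}\cup\dots\cup\mu_r,\kappa_*y\rangle=0.$$
We apply this to the sequence $\lambda_1,\dots,\lambda_i,\ord_{\q_i},\lambda_{i+1},\dots,\lambda_r$. As $\lambda_j(q_i)=0$ for $j\neq i$, only two terms remain:
$$\ord_{\q_i}(q_i)\,\langle\cdots\cup\lambda_i\cup\cdots,\kappa_*y\rangle=\lambda_i(q_i)\,\langle\cdots\cup\ord_{\q_i}\cup\cdots,\kappa_*y\rangle.$$
The proposition follows by using this for $i=1,\dots,r$ in turn.
\end{proof}

\subsection{Leading terms}
We combine the previous results. Recall that $\pi$ is Steinberg at the primes of $S$, that these primes divide $\m$, and that $\m'$ is the prime-to-$S$ part of $\m$. The ideals $I'$ and $J=\prod_{\q\in S}I_\q$ were defined in Section \ref{toric}.

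\begin{Theorem}\label{main}
Let $\ell$ be odd and suppose that $\overline\rho_\pi$ has non-solvable image. Let $L/F$ be a finite abelian extension with ramification bounded by $\m$, and let $L'$ be a subextension in which all primes of $S$ split completely. Then $\Theta_\m(L/F)\in J$, and
$$\prod_{\q\in S}\ord_\q(q_\q)\cdot\Theta_\m(L/F)\equiv\prod_{\q\in S}\bigl(\rec(q_\q)-1\bigr)\cdot\Theta_{\m'}(L'/F)\mod I'J.$$
Here $\rec(q_\q)-1\in I_\q/I'I_\q$ is defined by $R$-linear extension.
\end{Theorem}

\begin{proof}
The first assertion is part of Proposition \ref{Xi}. We claim that
\begin{equation}\label{final}
\prod_{i=1}^r\ord_{\q_i}(q_i)\cdot\Xi=(q_1\otimes\dots\otimes q_r)\cdot\Theta_{\m'}(L'/F)
\end{equation}
in $D_1\otimes\dots\otimes D_r\otimes R[\G']$.

Apply Proposition \ref{periods} to each coefficient of the class $y$ of Proposition \ref{y}. Together with Proposition \ref{Xi} (ii), this shows that both sides of \eqref{final} have the same image under $\lambda_1\otimes\dots\otimes\lambda_r$, for every $a$ and all $\lambda_i\colon D_i\to R_a$.

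These maps separate elements. Indeed, decompose each $D_i\otimes\Z_\ell$ into cyclic $\Z_\ell$-modules. A tensor product of one summand from each factor is either $\Z/\ell^a$ or $\Z_\ell$. In the first case it is detected by projecting to these summands and reducing modulo $\ell^a$. In the second case one lets $a$ vary. This proves \eqref{final}.

The theorem follows by applying $\mathrm{drec}$ and using Proposition \ref{Xi} (i).
\end{proof}

Suppose that $\pi$ belongs to an elliptic curve $A$ and that $\epsilon$ is trivial. Then $R=\Z_\ell$, the representation $\rho_\pi$ is the Tate module of $A$, and the Steinberg primes are the primes of split multiplicative reduction. By Tate uniformization, $q_\q$ is the Kummer class of the Tate period of $A$. For $L'=F$ we have $J\subseteq I^r$ and $I'J\subseteq I^{r+1}$. This gives the theorem of the introduction.

\begin{Corollary}\label{cor}
In this situation assume also that $\ell\nmid\ord_\q(q_\q)$ for all $\q\in S$.
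\begin{enumerate}
\item[(i)] If $L(A/F,1)=0$, then $\Theta_\m(L/F)\in I^{r+1}$. This applies in particular if $A(F)$ is infinite.
\item[(ii)] Let $L/F$ have degree $\ell$ and conductor $\m$. Suppose that $\ell\nmid\Theta_{\m'}(F/F)$ and that none of the $q_\q$ is a local norm from $L$. Then $\Theta_\m(L/F)$ vanishes to order exactly $r$, and $L(A/F,\chi,1)\neq0$ for all non-trivial characters $\chi$ of $\G$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) By the norm relations and the interpolation formula of \cite[\S\S1.6, 2.2]{BG1}, the number $\Theta_{\m'}(F/F)$ is a complex multiple of $L(A/F,1)$. So the first claim follows from Theorem \ref{main}. The curve $A$ has no complex multiplication, because $S$ is not empty. For such modular curves $L(A/F,1)\neq0$ implies that $A(F)$ is finite (see \cite{Ne}).

(ii) Each $\rec(q_\q)$ generates $\G$. By Theorem \ref{main}, the value $\chi(\Theta_\m(L/F))$ has valuation exactly $r$ in $\Z_\ell[\mu_\ell]$. Hence $\Theta_\m(L/F)\notin I^{r+1}$, and the interpolation formula gives the non-vanishing.
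\end{proof}

\end{document}
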